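\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\GeV}{\ensuremath{\mathrm{GeV}}}
\newcommand{\TeV}{\ensuremath{\mathrm{TeV}}}
\newcommand{\MS}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\DR}{\ensuremath{\overline{\mathrm{DR}}}}

\begin{document}

\title{Gauge Coupling Unification, Sfermion Masses\\ and an Upper Bound on the SUSY Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower limit on the unification scale implies an upper limit on the wino and
gluino masses. Existing limits of this kind contain an undetermined factor $X$,
built from nine sfermion masses, which is set to one. Two analyses are presented
that remove this assumption. The first gives the limit in closed form, with
two-loop running, for every ordering of the superpartner thresholds. The second
proves that SU(5)-symmetric soft masses imply $X\le1$ for arbitrary flavor
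structure, $D$-terms, Higgs soft masses and top Yukawa coupling, up to an explicit
remainder from the other Yukawa couplings and higher orders. For a unification
scale above $6\times10^{15}$~\GeV{} and scalars spread over a decade in mass, the
lighter of the wino and the gluino then lies below about 55~\TeV, even if the
scalars are near $10^{10}$~\GeV.
\end{abstract}

\section{Introduction}

We ask how high the scale of supersymmetry (SUSY) can be if the couplings of the
Minimal Supersymmetric Standard Model (MSSM) unify and its spectrum is not
degenerate. The answer comes in two parts:
\begin{itemize}
\item an analysis of the running couplings, which gives a closed two-loop
inequality for any ordering of the thresholds;
\item an analysis of the sfermion masses, which bounds the one combination of
scalar masses that enters this inequality at one loop.
\end{itemize}

Bourilkov~\cite{Bourilkov} used a single threshold and obtained
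$93<M_{SUSY}<183$~\GeV{} from the running of the couplings at LEP2. That window
has not survived. A complete one-loop treatment of the LEP2 data gives no hint of
SUSY~\cite{MSS}, and direct searches now exclude gluinos up to about 2~\TeV{} in
standard scenarios~\cite{PDG}. We do not refit those data.

Upper bounds from unification go back to models with universal soft
terms~\cite{EKN}. The closest work is that of Pokorski, Rolbiecki and
Sakurai~\cite{PRS}. They combined exact unification with the proton lifetime and
bounded the product $M_2M_3$ of the wino and gluino masses. Their one-loop bound
is proportional to $X^{1/4}$, where
\begin{equation}
X=\prod_{k=1}^{3}\frac{m_{U,k}\,m_{E,k}}{m_{Q,k}^2}.
\label{eq:X}
\end{equation}
Here $Q$, $U$ and $E$ are the doublet squarks, singlet up squarks and singlet
sleptons. Their two-loop scan takes universal sfermion masses, so that $X=1$, and
gives $M_2\lesssim40$~\TeV{} and $M_3\lesssim120$~\TeV{} for $M_3/M_2\simeq3$.
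Other studies treat particular classes of spectra~\cite{HKN,BW,HNY} or higher
orders~\cite{MMSS,Allwicher}. We know of no general bound on $X$. One is needed,
because running splits the three masses in~(\ref{eq:X}) by factors of order one or
more, even when they start out equal.

We define $M_{SUSY}=\min(M_2,M_3)$. The unification scale $M_{GUT}$ is defined
by the single condition
\begin{equation}
5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}=0\qquad(\DR\ \text{scheme}).
\label{eq:def}
\end{equation}
This combination is due to Hisano, Murayama and Yanagida~\cite{HMY}. If the three
couplings meet, they meet at $M_{GUT}$. In minimal SU(5) one has
$M_{GUT}^3=M_V^2M_\Sigma$ at one loop, with $M_V$ the heavy vector mass and
$M_\Sigma$ the adjoint Higgs mass, whatever the mass of the Higgs triplets.

We work at next-to-leading logarithmic order: two-loop running of the gauge
couplings, one-loop matching, and one-loop running of all quantities inside the
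correction terms. The inequalities of Section~\ref{sec:run} hold at this order.
Electroweak breaking effects on superpartner masses are neglected, and $R$-parity
is conserved.

\section{Running Couplings Analysis}
\label{sec:run}

Put $\ell=\ln(\mu/200~\GeV)$, $x_j=2\pi/\alpha_j$ and $F=5x_1-3x_2-2x_3$. For a
mass $m_f$, the value of $\ell$ at $\mu=m_f$ is written $\ell_f$, and $\ell_G$
refers to $M_{GUT}$. The inputs are the \MS{} couplings of the Standard Model (SM)
at 200~\GeV{} for $\alpha_s(M_Z)=0.1179$~\cite{AM}:
$g'=0.3588515$, $g=0.6468324$ and $g_3=1.1525137$. They give
\[
x_1(0)=367.884,\quad x_2(0)=188.715,\quad x_3(0)=59.443,\quad F(0)=1154.39 .
\]
Each field is decoupled at its running mass, where the \MS{} couplings are
continuous. With $N_j=(0,2,3)$ the scheme conversion is
$x_j^{\DR}=x_j^{\MS}-N_j/6$~\cite{AKT}. Condition~(\ref{eq:def}) therefore reads
$F(\ell_G)=-2$.

In each effective theory
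\begin{equation}
-\frac{dF}{d\ell}=\beta_0+\beta_1,\qquad
\beta_1=\sum_j\frac{c_j}{2x_j}+\text{Yukawa terms}.
\label{eq:rge}
\end{equation}
The coefficients follow from the general two-loop formulas~\cite{MV83}. Let
$A_j=(5,-3,-2)$. For a multiplet $f$ with $d_f$ components, Casimirs $C_j$ and
total Dynkin indices $T_j$, define the weight
\[
w_f=\frac1{d_f}\sum_jA_jT_j=3Y_f^2-C_2-\tfrac14C_3 .
\]
It equals $-1$, $1$, $3$ for $Q$, $U$, $E$, and $-2$, $-3/4$ for the wino and
the gluino. It vanishes for $D$, $L$, the Higgs multiplets and all singlets. The
contributions are:
\begin{itemize}
\item Weyl fermion: $\frac23w_fd_f$ to $\beta_0$ and
$2w_fd_fC_j+\frac{10}3A_jT_jN_j$ to $c_j$;
\item complex scalar: $\frac13w_fd_f$ to $\beta_0$ and
$4w_fd_fC_j+\frac23A_jT_jN_j$ to $c_j$;
\item Yukawa vertex with fermion legs $1$ and $2$: $-(w_1+w_2)\|y\|^2/16\pi^2$ to
$\beta_1$, where $\|y\|^2$ is the squared coupling summed over components.
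\end{itemize}
A gaugino vertex has $\|y\|^2=2\tilde g_j^2C_jd_f$, and SUSY sets
$\tilde g_j=g_j$. Table~\ref{tab:coef} lists the results. Adding all entries gives
$\beta_0=36$ and $c=(30,-66,-12)$, in agreement with the MSSM
coefficients~\cite{MV94}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Contributions to~(\ref{eq:rge}). Sfermion entries are per generation.
The last column is for $\tilde g_j=g_j$. The light Higgs doublet has the same
gaugino vertices as the heavy one.}
\label{tab:coef}
\begin{tabular}{lccc}\hline
Field & $\beta_0$ & $c$ from gauge interactions & $c$ from gaugino vertices\\ \hline
SM & $44$ & $(15,-13,60)$ & \\
gluino & $-4$ & $(0,0,-96)$ & \\
wino & $-4$ & $(0,-64,0)$ & \\
higgsinos & $0$ & $(0,-20,0)$ & \\
$\tilde Q$ & $-2$ & $(-2/5,-24,-36)$ & $(1/5,27,28)$\\
$\tilde U$ & $1$ & $(16/5,0,14)$ & $(-8/5,0,-2)$\\
$\tilde E$ & $1$ & $(36/5,0,0)$ & $(-18/5,0,0)$\\
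$\tilde D$ & $0$ & $(0,0,-2)$ & $(0,0,6)$\\
$\tilde L$, heavy Higgs & $0$ & $(0,-2,0)$ & $(0,6,0)$\\ \hline
\end{tabular}
\end{table}

Integrating~(\ref{eq:rge}) gives, for any spectrum,
\begin{equation}
36\,\ell_G+4(\ell_2+\ell_3)+J=F(0)+2+\ln X,\qquad
J=\int_0^{\ell_G}\beta_1\,d\ell .
\label{eq:id}
\end{equation}
Without $J$ this is the relation of~\cite{HMY,PRS}, namely
$M_2M_3\propto X^{1/4}M_{GUT}^{-9}$.\footnote{The preprint of~\cite{PRS} prints
the exponent $216/19$ in place of $9$. The difference comes from the number $288$
in its Eq.~(10), for which its Eqs.~(6) and~(8) give $228$.}
To bound the gaugino masses we need a lower bound on $J$ and an upper bound on $X$.

Let all sfermions and the heavy Higgs doublet lie in $[m_a,m_b]$, with
$200~\GeV\le m_a\le m_b<M_{GUT}$. Let the gauginos and higgsinos lie in
$[200~\GeV,m_b]$. No ordering is assumed. Between $m_a$ and $m_b$ the gaugino
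couplings need not take their SUSY values. We assume only that
$\tilde g_j^2\le2g_j^2$ there for the vertices of $\tilde U$ and $\tilde E$,
summed over fermion flavors.

With $\theta_j=\theta(\ell-\ell_j)$ define
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\text{range} & \hat c & \hat b\\ \hline
\ell<\ell_a & (15,\ -33-64\theta_2,\ 60-96\theta_3) &
(\frac{41}{10},\ -\frac52+\frac43\theta_2,\ -7+2\theta_3)\\
\ell_a<\ell<\ell_b\quad & (\frac{69}5,\ -113-64\theta_2,\ -54-96\theta_3)\quad &
(\frac{41}{10},\ -\frac13+\frac43\theta_2,\ -5+2\theta_3)\\
\ell_b<\ell & (30,\ -66,\ -12) & (\frac{33}5,\ 1,\ -3)
\end{array}
\label{eq:hat}
\end{equation}
and $\hat x_j(\ell)=x_j(0)-\int_0^\ell\hat b_j\,d\ell'$. The integral
$\hat J=\sum_j\int_0^{\ell_G}\hat c_j\,d\ell/2\hat x_j$ is elementary. Each
interval $[p,q]$ of constant coefficients contributes
$(\hat c_j/2\hat b_j)\ln[\hat x_j(p)/\hat x_j(q)]$.

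\medskip
\noindent\textbf{Result 1.} \emph{For every such spectrum}
\begin{equation}
36\,\ell_G+4(\ell_2+\ell_3)+\hat J\ \le\ 1156.39+J_Y+\ln X,
\label{eq:main}
\end{equation}
\[
J_Y=\frac1{16\pi^2}\Big(6\int_{\ell_a}^{\ell_b}\tilde y_t^2\,d\ell
+12\int_0^{\ell_G}y_\tau^2\,d\ell\Big).
\]
\emph{Here $\tilde y_t$ is the coupling of $\tilde Q$ to the singlet top and a
higgsino, and $y_\tau$ bounds the lepton Yukawa couplings. The inequality remains
true when $\ell_2$ and $\ell_3$ are both replaced by $\ell_{SUSY}$.}

\medskip
\noindent\emph{Derivation.} A Yukawa vertex lowers $\beta_1$ only if $w_1+w_2>0$.
There are three kinds of such vertices.
\begin{enumerate}
\item The vertices $HLE$ and $\tilde L\tilde HE$. Together they give at least
$-12y_\tau^2/16\pi^2$.
\item The vertex $\tilde QU\tilde H$, which gives $-6\tilde y_t^2/16\pi^2$. It is
absent below $m_a$, and above $m_b$ it cancels against $\tilde UQ\tilde H$. The
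ordinary top vertex has $w_Q+w_U=0$.
\item The gaugino vertices of $\tilde U$ and $\tilde E$. For
$\tilde g_j^2\le2g_j^2$, Table~\ref{tab:coef} shows that they are compensated by
the gauge terms of the same scalar.
\end{enumerate}
The first two kinds make up $J_Y$.

Below $m_a$ we drop the other vertices, which are non-negative, and count the
higgsinos as active. This gives the first row of~(\ref{eq:hat}). Between $m_a$ and
$m_b$ we also count all $\tilde Q$, $\tilde D$, $\tilde L$ and the heavy doublet
as active, and drop $\tilde U$ and $\tilde E$. This adds $(-6/5,-80,-114)$ and
gives the second row. The third row is the MSSM. Hence
$J\ge\sum_j\int\hat c_j\,d\ell/2x_j-J_Y$.

Every superpartner raises the one-loop coefficients $b_j$. So $b_1\ge\hat b_1$ and
$b_{2,3}\le\hat b_{2,3}$, which gives $x_1\le\hat x_1$ and
$x_{2,3}\ge\hat x_{2,3}$. Now $\hat c_1>0$ and $\hat c_2<0$ everywhere. The
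coefficient $\hat c_3$ is positive only below all colored superpartners, where
$x_3=\hat x_3$. Therefore $\hat c_j/x_j\ge\hat c_j/\hat x_j$ at every scale, and
$J\ge\hat J-J_Y$. With~(\ref{eq:id}) this proves~(\ref{eq:main}).

Finally, raising $\ell_2$ or $\ell_3$ can only raise the corresponding $\hat c_j$
and $\hat x_j$, and it leaves $\hat x_3$ unchanged where $\hat c_3$ was already
positive. So $\hat J$ is non-decreasing in both variables, which proves the last
statement. \hfill$\square$

\medskip
Little is lost in this estimate. For $m_a=m_b$ and light higgsinos, only the
wino--Higgs--higgsino vertices and the bottom and tau terms are discarded or
bounded. Couplings of gauge singlets to the Higgs and lepton doublets have
$w_1+w_2=0$. Result~1 therefore holds unchanged in the NMSSM and with
right-handed neutrinos, for any perturbative values of the new couplings.

\section{Analysis of Sfermion Masses}

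For flavor-diagonal masses, SU(5) gives a known linear sum rule for
$2m_Q^2-m_U^2-m_E^2$~\cite{CH}. The same weights $(2,-1,-1)$ occur in $\ln X$,
which suggests using the concavity of the logarithm. With flavor mixing the top
Yukawa coupling spoils the sum rule as a matrix identity. We show that the error
has the sign needed for a bound on $X$.

Write the soft terms as $\phi^\dagger m_f^2\phi$ for the scalars of the left-handed
superfields $f=Q,U,E$. At an input scale $M_{in}$, above all superpartners, let
\begin{equation}
m_f^2=m_{10}^2+s_f\,\mathbf 1 .
\label{eq:bc}
\end{equation}
Here $m_{10}^2$ is any Hermitian $3\times3$ matrix, not necessarily positive, and
the $s_f$ are real numbers. We use the SU(5) basis in which the up-type Yukawa
matrix is diagonal, and $P$ projects on the third generation. The renormalization
group equations~\cite{MV94} can be written
\begin{align}
dm_Q^2/d\ell&=\kappa\big[\,y_t^2\{P,m_Q^2\}+\xi_QP+k_Q\big]+R_Q,\nonumber\\
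dm_U^2/d\ell&=\kappa\big[\,2y_t^2\{P,m_U^2\}+\xi_UP+k_U\big]+R_U,
\label{eq:soft}\\
dm_E^2/d\ell&=\kappa\,k_E+R_E,\nonumber
\end{align}
with $\kappa=1/16\pi^2$ and
\begin{gather*}
\xi_Q=2y_t^2\big[(m_U^2)_{33}+m_{H_u}^2\big]+2|a_t|^2,\qquad
\xi_U=4y_t^2\big[(m_Q^2)_{33}+m_{H_u}^2\big]+4|a_t|^2,\\
k_f=-8\sum_jC_j(f)\,g_j^2|M_j|^2+\tfrac65Y_f\,g_1^2S .
\end{gather*}
$S$ is the hypercharge-weighted trace of the scalar masses squared.

The Hermitian matrices $R_f$ collect everything else: the other Yukawa and
trilinear couplings, and higher loops. They also include, as a term concentrated
at the lower end of the running, the difference between the masses at the heaviest
threshold and the decoupling masses. With integrals over the range of the running
and $\|\cdot\|$ the operator norm, define
\begin{align}
\gamma&=s_Q-\tfrac12(s_U+s_E)+\frac1{24\pi^2}\int
\big(8g_3^2|M_3|^2+9g_2^2|M_2|^2-5g_1^2|M_1|^2\big)\,d\ell,
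\label{eq:gamma}\\
\rho&=\int\big(\|R_Q\|+\tfrac12\|R_U\|+\tfrac12\|R_E\|\big)\,d\ell,
\qquad\qquad\delta=\rho-\gamma .\nonumber
\end{align}

\noindent\textbf{Result 2.} \emph{If the three mass matrices are positive at the
low scale, then}
\begin{equation}
X\ \le\ \prod_{k=1}^3\Big(1+\frac{\delta}{m_{Q,k}^2}\Big).
\label{eq:Xbound}
\end{equation}
\emph{In particular $X\le1$ whenever $\gamma\ge\rho$. No condition is placed on
$m_{10}^2$, $y_t$, $a_t$, $S$ or the Higgs soft masses.}

\medskip
\noindent\emph{Proof.} For $0\le\lambda\le1$, let $\mathcal T_\lambda$ multiply
the entries $(i3)$ and $(3i)$, $i=1,2$, of a matrix by $\lambda$ and leave the
others unchanged. With $V=\mathrm{diag}(1,1,-1)$,
\[
\mathcal T_\lambda B=\tfrac{1+\lambda}2\,B+\tfrac{1-\lambda}2\,VBV .
\]
It follows that $\|\mathcal T_\lambda B\|\le\|B\|$. Since $\ln\det$ is concave on
positive matrices, it also follows that $\det\mathcal T_\lambda B\ge\det B$ for
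$B>0$.

Put $N=\frac12(m_U^2+m_E^2)$. The top terms in~(\ref{eq:soft}) do not act on the
block of the first two generations. In the $33$ entry, the top term for $U$ is
exactly twice that for $Q$. So they cancel in both diagonal blocks of $m_Q^2-N$.
The $S$ term cancels because $2Y_Q=Y_U+Y_E$. The gaugino terms give the integral
in~(\ref{eq:gamma}), because $2C_j(Q)-C_j(U)-C_j(E)=(-\frac56,\frac32,\frac43)$.

Next let $v_f$, $r_f$ and $v$ be the columns of $(i3)$ entries of $m_f^2$, $R_f$
and $m_{10}^2$. Let $z(\ell)=\exp(-\kappa\int^\ell y_t^2\,d\ell')$, integrated
upward from the low scale, and let $z_0$ be its value at $M_{in}$. Then
$0<z\le1$. Solving~(\ref{eq:soft}) gives, at the low scale,
\[
v_Q=z_0v-\int z\,r_Q\,d\ell,\qquad
v_U=z_0^2v-\int z^2r_U\,d\ell,\qquad
v_E=v-\int r_E\,d\ell .
\]
Choose $\lambda=2z_0/(1+z_0^2)\le1$. Then $v$ drops out of
$m_Q^2-\mathcal T_\lambda N$. Combining the diagonal and off-diagonal blocks, we
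obtain the identity
\[
m_Q^2-\mathcal T_\lambda N=\gamma\,\mathbf 1-\int\Big[\mathcal T_zR_Q
-\tfrac12\mathcal T_\lambda\big(\mathcal T_{z^2}R_U+R_E\big)\Big]\,d\ell .
\]
The last integral has norm at most $\rho$, so
$\mathcal T_\lambda N\le m_Q^2+\delta\,\mathbf 1$. Using concavity twice and then
this ordering,
\[
\sqrt{\det m_U^2\,\det m_E^2}\ \le\ \det N\ \le\ \det\mathcal T_\lambda N\ \le\
\det(m_Q^2+\delta\,\mathbf 1).
\]
Division by $\det m_Q^2$ gives~(\ref{eq:Xbound}). \hfill$\square$

\medskip
The quantity $\gamma$ is non-negative in the usual models. Its first part vanishes
for SU(5) boundary conditions. It also vanishes for the $D$-terms of hypercharge
and of any U(1) that commutes with SU(5), which covers SO(10) and $E_6$. In
minimal gauge mediation $s_f\propto\sum_jC_j(f)\alpha_j^2$, and the first part is
proportional to $8\alpha_3^2+9\alpha_2^2-5\alpha_1^2>0$.

The integrand in~(\ref{eq:gamma}) is non-negative at all scales if it is so at
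$M_{in}$. Indeed $g_j^2|M_j|^2\propto g_j^6$ at one loop, and $g_1$ falls fastest
toward low energies. For equal couplings the condition is
$5|M_1|^2\le9|M_2|^2+8|M_3|^2$, so the gaugino masses need not be universal.

The bound $X\le1$ is sharp. Take $R_f=0$, $s_f=0$, $m_{10}^2=m^2\mathbf 1$,
$m_{H_u}^2=m_{H_d}^2=-2m^2$, and let $a_t$ and the gaugino masses tend to zero
relative to $m$. The three matrices then stay equal and $X\to1$. There is no
matching lower bound, since one light singlet stop or slepton makes $X$
arbitrarily small. Thus, apart from the remainder, splitting an SU(5) multiplet of
sfermions can only lower $M_{GUT}$ at one loop.

The remainder has to be kept in mind. Suppose that all scalar masses along the
flow, and the trilinear terms divided by their Yukawa couplings, are at most
$\bar m$. The bottom and tau terms of~\cite{MV94} then contribute at most
$8\kappa\,\bar m^2\int(y_b^2+y_\tau^2)\,d\ell$ to $\rho$. This is about
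$0.03\,\bar m^2$ for $y_b,y_\tau\le0.1$. The two-loop gauge terms proportional to
scalar masses are flavor blind and can be moved into $\gamma$. For a common scalar
mass they shift it by
$-\frac12\kappa\,\bar m^2\int(64\alpha_3^2+84\alpha_2^2-44\alpha_1^2)\,d\ell
\approx-0.02\,\bar m^2$.
We therefore expect $\delta$ to be at most several percent of $\bar m^2$. This is
an estimate, whereas~(\ref{eq:Xbound}) holds for any $\delta$.

\section{Analysis of Proton Decay Data}

Results~1 and~2 together give
\begin{equation}
\boxed{\ M_{SUSY}\ \le\ M_{max}(M_{GUT},m_a,m_b)\,
\prod_{k=1}^3\Big(1+\frac{\max(\delta,0)}{m_{Q,k}^2}\Big)^{1/8}\ }
\label{eq:final}
\end{equation}
where $M_{max}$ solves~(\ref{eq:main}) with equality for $M_2=M_3$ and $X=1$. The
power $1/8$ follows because $\hat J$ is non-decreasing. Table~\ref{tab:res} gives
$M_{max}$ for $\tilde y_t\le1$ and $y_\tau\le0.1$, so that
$J_Y\le0.025+0.038\,(\ell_b-\ell_a)$.

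\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The bound $M_{max}$ in \TeV, rounded up, from the closed
form~(\ref{eq:main}). The last column gives $\hat J$ at the solution for
$M_{GUT}=6\times10^{15}$~\GeV.}
\label{tab:res}
\begin{tabular}{cc|ccc|c}\hline
$m_a$ & $m_b$ & \multicolumn{3}{c|}{$M_{GUT}$ [\GeV]} & $\hat J$\\
{[\GeV]} & [\GeV] & $5\times10^{15}$ & $6\times10^{15}$ & $8\times10^{15}$ & \\ \hline
$10^5$ & $10^5$ & 80 & 38 & 12 & $-2.6$\\
$10^5$ & $10^6$ & 110 & 49 & 16 & $-4.6$\\
$10^7$ & $10^8$ & 110 & 52 & 16 & $-5.1$\\
$10^9$ & $10^{10}$ & 120 & 55 & 17 & $-5.5$\\
$10^3$ & $10^6$ & 180 & 85 & 27 & $-8.9$\\ \hline
\end{tabular}
\end{table}

As an example take the first row with $\ell_G=31.032$. At $\ell_{SUSY}=5.23$ the
three couplings contribute $1.61$, $-4.98$ and $0.77$ to $\hat J$. Then
$8\ell_{SUSY}+\hat J$ reaches the allowed value $39.26$ at $M_{SUSY}=37.4$~\TeV.
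The bound scales approximately as $M_{GUT}^{-4.1}$. An error of $0.0009$ in
$\alpha_s(M_Z)$ changes it by 10\%, and allowing $y_\tau$ up to $0.5$ raises it by
7\%. For a common mass of 2.08~\TeV, (\ref{eq:main}) gives
$M_{GUT}\le1.2\times10^{16}$~\GeV. The numerical solution in~\cite{PRS}, which
uses other inputs, is $1.27\times10^{16}$~\GeV.

The remainder factor in~(\ref{eq:final}) is mild. For $\delta=0.05\,\bar m^2$ it
is at most $1.15$ if all doublet squarks are heavier than $\bar m/3$. It is about
$2.2$ if one of them is tuned down to $\bar m/100$ and the others stay near
$\bar m$. To raise the bound tenfold, the product in~(\ref{eq:Xbound}) would have
to reach $10^8$.

The lower limit on $M_{GUT}$ comes from gauge boson exchange. With the minimal
SU(5) flavor structure~\cite{Ellis},
\[
\Gamma(p\to e^+\pi^0)=\frac{m_p}{32\pi}\Big(1-\frac{m_\pi^2}{m_p^2}\Big)^2
\Big(\frac{4\pi\alpha_{GUT}\,A_R\,W_0}{M_V^2}\Big)^2
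\Big[1+(1+|V_{ud}|^2)^2\Big].
\]
We take the lattice matrix element $W_0=0.131~\GeV^2$~\cite{Aoki}, and the
reference values $\alpha_{GUT}=1/28$ and $A_R=2.7$ for the coupling and the
renormalization factor. The lifetime is then
$1.9\times10^{35}\,(M_V/10^{16}~\GeV)^4$ years. The Super-Kamiokande limit of
$2.4\times10^{34}$ years at 90\% CL~\cite{SK} requires
$M_V\gtrsim6\times10^{15}$~\GeV. The first column of bounds in
Table~\ref{tab:res} allows $\alpha_{GUT}A_RW_0$ to be 30\% smaller.

For $M_{GUT}\ge M_V$, a negligible remainder, and scalars within one decade of
mass between $10^5$ and $10^{10}$~\GeV, we find
\[
M_{SUSY}\ \lesssim\ 55~\TeV .
\]
This is of the same size as the limit of~\cite{PRS}. It no longer requires
degenerate sfermion multiplets or the meeting of all three couplings, and it holds
for any higgsino mass up to $m_b$ and for singlet extensions.

Two conditions cannot be dropped. A light adjoint Higgs lowers $M_{GUT}$ at fixed
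$M_V$~\cite{HKN}, and for $M_\Sigma<M_V$ the bound grows by a factor of at most
$(M_V/M_\Sigma)^{3/2}$. Also, models in which $Q$, $U$ and $E$ come from different
SU(5) multiplets need not satisfy~(\ref{eq:bc}), and only Result~1 applies to them.

If Hyper-Kamiokande~\cite{HK} reaches $8\times10^{34}$ years without a signal, the
third column of bounds applies. Under the same conditions the wino or the gluino
would then have to be lighter than about 17~\TeV.

\end{document}
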